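\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm e}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\U}{\mathcal U}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[Competing predators and entry-exit]{On an entry-exit problem for competing predators: any number of Holling type II predators can coexist on one prey}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the classical system in which several predators with Holling type II responses compete for one logistic prey. Two predators are known to coexist on a periodic orbit. We prove that any number of them can coexist on a hyperbolic attracting periodic orbit. For large carrying capacity, the prey passes along an invariant line with a degenerate turning point. Following De Maesschalck--Schecter and Huzak--Kristiansen, we make a singular change of the prey coordinate and then blow up. We place the half-saturation constants on the blow-up cylinder, so that each predator controls one part of the entry-exit passage. This gives an explicit condition for stable coexistence: certain points formed from the parameters should be the vertices of a concave polygonal line. A second argument shows that large carrying capacity is not necessary, since every hyperbolic limit cycle of a single predator supports arbitrarily many further predators.

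\smallskip
\noindent\textbf{keywords.} Entry-exit, blow-up, competing predators, competitive exclusion, Rosenzweig--MacArthur model.
\end{abstract}
\maketitle

\section{Introduction}

Consider a prey $S$ and $n+1$ predators $x_0,\dots,x_n$ governed by
\begin{equation}\label{HHW}
\begin{aligned}
\dot S&=rS\Big(1-\frac SK\Big)-\sum_{i=0}^n\frac{m_i}{y_i}\frac{Sx_i}{a_i+S},\\
\dot x_i&=\Big(\frac{m_iS}{a_i+S}-d_i\Big)x_i,\qquad i=0,\dots,n,
\end{aligned}
\end{equation}
where all parameters are positive and $m_i>d_i$. For $n=0$ this is the Rosenzweig--MacArthur model, and for $n\ge1$ it is the competition model of Hsu, Hubbell and Waltman \cite{HHW}. Predator $i$ breaks even at the prey density $\lambda_i=a_id_i/(m_i-d_i)$. Unless all the $\lambda_i$ are equal there is no positive equilibrium, so the predators cannot coexist at rest.

They may coexist in an oscillation. For two predators this was observed numerically by Koch \cite{Koch}. Positive periodic orbits were then obtained by bifurcation methods \cite{BW,Smith,Keener} and by singular perturbation methods \cite{MR,LXY}. McGehee and Armstrong \cite{MA} constructed attractors with more consumers than resources, and Zicarelli \cite{Zic}, as reported in \cite{AM}, obtained any number of consumers on one resource. To our knowledge, these constructions use the freedom to design the response functions. Recent work obtains coexistence by enlarging the model, for instance with an age-structured resource \cite{GR} or with cross-feeding \cite{SK}.

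The system \eqref{HHW} has no such freedom: after scaling, a predator is described by three numbers. The question left open is whether this model limits the number of predators that one prey can stably support. We know of no earlier result that covers an arbitrary number. We show that there is no limit.

Our approach comes from the entry-exit problem for systems
\begin{equation}\label{EE}
\dot x=\epsilon f(x,\epsilon)+yg(x,y,\epsilon),\qquad \dot y=yh(x,y,\epsilon),
\end{equation}
where $h(x,0,0)$ changes sign at a turning point. De Maesschalck and Schecter \cite{DMS} resolved the passage along $y=0$ by putting $y=\e^{-1/z}$ and blowing up $z=\epsilon=0$. Huzak and Kristiansen \cite{HK} extended this to turning points where the slow flow also vanishes. They scale the unfolding parameters so that these survive on the blown-up space. They find that a small neighborhood of the turning point can dominate the passage, and that the unfolding parameters then act as controls.

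We use this idea with $y=S$. For large $K$, the system \eqref{HHW} with $n=0$ has a degenerate turning point, and the prey becomes exponentially small there (see \cite{HS} for the profile of the cycle). We give the other predators exponentially small half-saturation constants. On the blow-up cylinder their responses become step functions, which cut the passage into layers. The predator densities control the times spent in these layers, and the times in turn determine the growth of the predators. The resulting equations can be solved explicitly.

Section \ref{sec:model} contains the scaled model and the two main theorems. The passage along $S=0$ is analyzed in Section \ref{sec:blow}. Sections \ref{sec:A} and \ref{sec:B} contain the proofs of the theorems, and Section \ref{sec:ex} gives explicit parameter values for every $n$.

\section{Slow-fast model and statement of results}\label{sec:model}

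\subsection{Normal form}
Measure $S$ and $a_i$ in units of $K$, time in units of $1/r$, and $x_i$ in units of $rKy_i/m_i$. We keep the same letters and put
\[
\phi^a(S)=\frac a{a+S},\qquad \phi_i=\phi^{a_i},\qquad \theta_i=1-\frac{d_i}{m_i}\in(0,1).
\]
Then \eqref{HHW} becomes
\begin{equation}\label{NF}
\dot S=S\Big(1-S-\sum_{i=0}^n\frac{x_i}{a_i+S}\Big),\qquad \dot x_i=m_ix_i\big(\theta_i-\phi_i(S)\big).
\end{equation}
Here $\phi_i(S)$ is the unused fraction of the uptake capacity of predator $i$, and $\theta_i$ is the largest mean value of this fraction that the predator tolerates.

A \emph{coexistence cycle} is a periodic orbit of \eqref{NF} in the open positive orthant whose nontrivial Floquet multipliers all have modulus less than one. It persists under small changes of all the parameters.

Large carrying capacity means that $a_0=\epsilon$ is small. Write $x=x_0$ and $b=m_0-d_0=m_0\theta_0$. For $n=0$, multiplication of the vector field by $\epsilon+S$ gives
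\begin{equation}\label{desing}
x'=-\epsilon d_0x+bxS,\qquad S'=S\big(-x+(1-S)(\epsilon+S)\big).
\end{equation}
This has the form \eqref{EE}, and the slow flow vanishes at the turning point $x=0$. For $S>0$, the limit $\epsilon\to0$ of \eqref{NF} with $n=0$ is
\begin{equation}\label{red}
\dot S=S(1-S)-x,\qquad \dot x=bx.
\end{equation}

\begin{lemma}\label{lem:X}
The branch in $x>0$ of the unstable manifold of the saddle $(1,0)$ of \eqref{red} stays in $Q=[\frac34,1]\times(0,\frac18]$ until it reaches a point $(s_*,\frac18)$, with $\frac34<s_*<1$. For $s$ near $s_*$, the orbit through $(s,\frac18)$ reaches $S=0$ at a point $(0,X(s))$, and $X$ is smooth. Along this orbit $\dot S<0$ whenever $0\le S<\frac18$.
\end{lemma}
\begin{proof}
The unstable direction is $(-1,1+b)$. In $Q$ we have $\dot S>0$ on $S=\frac34$ and $\dot S<0$ on $S=1$, which gives the first claim. Afterwards $x\ge\frac18$ grows exponentially and $\dot S\le\min\{\frac14,S\}-x$. So $S=0$ is reached transversally in finite time, and the other claims follow.
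\end{proof}

We define
\[
L=X(s_*)/d_0 .
\]
A formula for $L$ is given in Section \ref{sec:ex}.

\subsection{Statement of the main results}
Let
\[
0=\alpha_0<\alpha_1<\dots<\alpha_n<\alpha_{n+1}=L,\qquad \theta_{n+1}=0,
\]
and put
\[
\sigma_k=\frac{\theta_k-\theta_{k+1}}{\alpha_{k+1}-\alpha_k},\qquad k=0,\dots,n.
\]
Our hypothesis is
\begin{equation}\label{concave}
0<\sigma_0<\sigma_1<\dots<\sigma_n .
\end{equation}
It says that the points $(\alpha_k,\theta_k)$ are the vertices of a decreasing concave polygonal line from $(0,\theta_0)$ to $(L,0)$. Such points exist for every $n$.

\begin{theorem}\label{thmA}
Fix $m_0>0$, $\theta_0\in(0,1)$ and $n\in\mathbb N$. Suppose that \eqref{concave} holds, and let $\nu_1,\dots,\nu_n>0$ be arbitrary. Then for every small $\epsilon>0$ there is a $\mu_0(\epsilon)>0$ such that \eqref{NF}, with
\begin{equation}\label{scal}
a_0=\epsilon,\qquad a_i=\e^{-\alpha_i/\epsilon},\qquad m_i=\mu\nu_i\qquad(i=1,\dots,n),
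\end{equation}
has a coexistence cycle for all $0<\mu<\mu_0(\epsilon)$. When first $\mu\to0$ and then $\epsilon\to0$, the ratios $x_i/a_i$ converge uniformly on the cycle to
\begin{equation}\label{ustar}
u_i^*=\frac{\sigma_0}{\sigma_{i-1}}-\frac{\sigma_0}{\sigma_i},\qquad i=1,\dots,n.
\end{equation}
\end{theorem}

In particular, for every $n$ the system \eqref{HHW} has a coexistence cycle on a nonempty open set of parameters. The proof occupies Sections \ref{sec:blow} and \ref{sec:A}.

The condition \eqref{concave} is explicit and does not depend on $\epsilon$, but $K$ must be large. The next theorem gives up explicitness and only requires that the first predator oscillates.

\begin{theorem}\label{thmB}
Fix $(a_0,m_0,\theta_0)$ such that \eqref{NF} with $n=0$ has a hyperbolic attracting limit cycle $\Gamma$ in the open quadrant. Then for every $n\in\mathbb N$ there is a nonempty open set of parameters $(a_i,m_i,\theta_i)_{i=1}^n$ for which \eqref{NF} has a coexistence cycle. The cycle can be taken arbitrarily close to $\Gamma\times\{0\}$, and all the $a_i$ arbitrarily close to $a_0$.
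\end{theorem}

The proof is in Section \ref{sec:B} and does not use the blow-up.

\begin{remark}
By \cite{Cheng,LC}, the system \eqref{HHW} with $n=0$ has a unique limit cycle when $K>a_0+2\lambda_0$, and this cycle is hyperbolic and attracting. Theorem \ref{thmB} therefore applies to every carrying capacity above the Hopf threshold.
\end{remark}

\begin{remark}
Both theorems assert local attraction only. They involve widely separated scales, and we make no claim that the parameter values are realistic for a particular community.
\end{remark}

\section{Blow-up}\label{sec:blow}

Assume \eqref{scal} and put $x_i=a_iu_i$ for $i\ge1$. Then \eqref{NF} reads
\begin{equation}\label{main}
\dot S=S\Big(c-\frac x{\epsilon+S}\Big),\qquad \dot x=x(b-m_0\phi_0),\qquad \dot u_i=\mu\nu_iu_i(\theta_i-\phi_i),
\end{equation}
where
\[
c=c(S,u)=1-S-\sum_{i=1}^nu_i\phi_i(S).
\]
In this section $\mu=0$, so the system is planar. The parameter $u$ lies in a closed ball $\U$ contained in $\{u_i>0,\ \sum u_i<1\}$.

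As in \cite{DMS,HK}, we put $S=\e^{-1/z}$ and blow up $(z,\epsilon)=\rho(\bar z,\bar\epsilon)$. In the chart $\bar\epsilon=1$ we have $z=\epsilon z_2$, and it is convenient to work with
\[
\zeta=\frac1{z_2}=\epsilon\log\frac1S,\qquad \eta=\log x,\qquad w=x+d_0\zeta .
\]
For fixed $\zeta\in(\alpha_k,\alpha_{k+1})$ and $\epsilon\to0$,
\begin{equation}\label{steps}
\phi_i\to\begin{cases}1,&i\le k,\\0,&i>k,\end{cases}\qquad c\to c_k:=1-u_1-\dots-u_k ,
\end{equation}
with $c_0=1$. The slow flow of \eqref{desing} has a simple zero, so the theorems of \cite{HK} do not apply as they stand. We need only $C^1$ convergence and prove it directly. Logarithmic coordinates are used in a similar way in \cite{Hsu,HR}.

Fix $\gamma\in(\alpha_n,L)$. Choose a compact interval $I$ around $s_*$ and $\kappa_0>0$ such that $X(s)-d_0\gamma\ge4\kappa_0$ on $I$. Let $\Sigma=I\times\{\frac18\}$, and define
\begin{equation}\label{Ti}
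T_i(s,u)=\sum_{k=i}^n\frac{\ell_k}{c_k},\qquad \ell_k=\alpha_{k+1}-\alpha_k\quad(k<n),\qquad \ell_n=\frac{X(s)}{d_0}-\alpha_n .
\end{equation}

\begin{proposition}\label{prop}
For small $\epsilon>0$, the orbit through $(s,\frac18)\in\Sigma$ returns to $\Sigma$ at a point $(P_\epsilon(s,u),\frac18)$ after a time $t_\epsilon(s,u)$. As $\epsilon\to0$ we have, in $C^1(I\times\U)$,
\[
P_\epsilon\to s_*,\qquad \epsilon\int_0^{t_\epsilon}\phi_i(S)\,dt\to T_i(s,u),\quad i=0,\dots,n.
\]
\end{proposition}

We divide the orbit into four pieces. Limits of quantities attached to the orbit are taken in $C^1$ with respect to $p=(s,u)$. We say that a piece \emph{contributes} $A_i$ if $\epsilon\int\phi_i\,dt$ over that piece converges to $A_i$. The symbol $\E$ denotes any function which, together with its first derivatives, is $\mathcal O(\e^{-\kappa/\epsilon})$ for some $\kappa>0$.

\subsection{Entering the chart $\bar\epsilon=1$}
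\begin{lemma}\label{lem:down}
The orbit reaches $\zeta=\gamma$ with $x=x_{\rm in}\to X(s)-d_0\gamma$. This piece contributes $0$.
\end{lemma}
\begin{proof}
Choose $0<\delta<\min\{\frac18,\frac12\kappa_0\}$ so small that the orbits of Lemma \ref{lem:X} satisfy $x\ge X(s)-\kappa_0$ between $S=\delta$ and $S=0$. On compact subsets of $\{S>0\}$, the vector field converges to \eqref{red} in $C^1$ with respect to $(S,x,u)$. Hence the passage from $\Sigma$ to $S=\delta$ converges to that of \eqref{red} and contributes $0$.

For $\e^{-\gamma/\epsilon}\le S\le\delta$ we take $S$ as the independent variable. With $x=w-d_0\zeta$ and $N=x-(\epsilon+S)c$, we obtain
\begin{equation}\label{wS}
\frac{dw}{dS}=-\frac{bx}N+\epsilon\,\frac{d_0c}N\,\frac{\epsilon+S}S,\qquad \frac{dt}{dS}=-\frac1N\,\frac{\epsilon+S}S .
\end{equation}
As long as $w\ge X(s)-2\kappa_0$, we have $N\ge\kappa_0$, because $\zeta\le\gamma$ and $|c|\le1$. Moreover
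\begin{equation}\label{mass}
\int_{\e^{-\gamma/\epsilon}}^\delta\frac{\epsilon+S}S\,dS\le\delta+\gamma .
\end{equation}
So the second term in $dw/dS$ and its derivatives in $(w,u)$ are $\mathcal O(\epsilon)$ in $L^1(dS)$.

The first term and its derivatives in $(w,u)$ are bounded. For each fixed $S>0$ they converge to those of $-bw/(w-S(1-S))$, uniformly for bounded $w$. This limit is the slope of the orbits of \eqref{red}. By dominated convergence and Gronwall's inequality, applied to \eqref{wS} and its variational equation, $w$ and $\partial_pw$ converge uniformly to the corresponding quantities for \eqref{red}. In particular $w\ge X(s)-2\kappa_0$ throughout, and $w\to X(s)$ at the end point.

Finally, $\phi_i$ depends only on the independent variable. So \eqref{wS} and \eqref{mass} show that $\int\phi_i\,dt$ is bounded in $C^1$.
\end{proof}

\subsection{The turning point}
Put $A=(X(s)/d_0-\gamma)/c_n$.
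\begin{lemma}\label{lem:turn}
The orbit returns to $\zeta=\gamma$ with $\eta=\eta_{\rm out}$, where $\epsilon\eta_{\rm out}\to-d_0A$. This piece contributes $A$ for every $i$.
\end{lemma}
\begin{proof}
Fix $\gamma'\in(\alpha_n,\gamma)$. For $\zeta\ge\gamma'$ we have $1-\phi_i\le S/a_i$, and $1-\phi_i=\E$ for all $i$. For bounded $x$, \eqref{main} therefore gives
\begin{align*}
\dot w&=bx(1-\phi_0)-\epsilon d_0c=-\epsilon d_0c_n+\E,\\
\dot\eta&=-d_0+m_0(1-\phi_0)=-d_0+\E,
\end{align*}
where the terms $\E$ are functions of $(w,\eta,u)$. If they are omitted, then
\[
d_0(\zeta-\gamma)=x_{\rm in}\big(1-\e^{-d_0t}\big)-\epsilon d_0c_nt .
\]
This concave function vanishes at $t=0$ and at
\begin{equation}\label{tout}
t_{\rm out}=\frac{x_{\rm in}}{\epsilon d_0c_n}+\E ,
\end{equation}
where its derivative is $-\epsilon d_0c_n+\E$. In particular $\zeta\ge\gamma-\mathcal O(\epsilon)$ on $[0,t_{\rm out}+1]$.

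This time interval has length $\mathcal O(1/\epsilon)$. By Gronwall's inequality, restoring the terms $\E$ changes $(w,\eta)$ by $\E$ on it. The implicit function theorem then shows that \eqref{tout} also holds for the true return time. Consequently
\[
\eta_{\rm out}=\log x_{\rm in}-d_0t_{\rm out}+\E,\qquad \int\phi_i\,dt=t_{\rm out}+\E,
\]
and Lemma \ref{lem:down} gives $\epsilon t_{\rm out}\to A$.
\end{proof}

\subsection{Leaving the chart $\bar\epsilon=1$}
\begin{lemma}\label{lem:up}
The orbit next reaches $S=\frac34$ with $\eta=\eta_Q$, where $\epsilon\eta_Q\to-d_0T_0(s,u)$. This piece contributes $T_i(s,u)-A$.
\end{lemma}
\begin{proof}
We have $c\ge c_n-\epsilon$ for $S\le\epsilon$, and $c\ge\frac14-\E$ for $\epsilon\le S\le\frac34$. So $\dot S/S$ is bounded below by a positive constant as long as $x$ is exponentially small. By Lemma \ref{lem:turn}, $x$ is exponentially small at the start. It decreases while $S<\lambda_0=\epsilon d_0/b$. The passage from $S=\lambda_0$ to $S=\frac34$ takes a time $\mathcal O(\log\epsilon^{-1})$, during which $x$ grows by at most a power of $\epsilon^{-1}$. Hence $x$ stays exponentially small, and $S$ increases to $\frac34$.

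With $\zeta$ as the independent variable,
\[
\epsilon\frac{dt}{d\zeta}=-\frac1{c-x/(\epsilon+S)},\qquad \epsilon\frac{d\eta}{d\zeta}=-\frac{b-m_0\phi_0}{c-x/(\epsilon+S)} .
\]
The right-hand sides have exponentially small derivatives in $\eta$ and bounded derivatives in $u$. Thus $\partial_p\eta=\mathcal O(1/\epsilon)$, and $x/(\epsilon+S)=\E$ as a function of $p$. With $\zeta_Q=\epsilon\log\frac43$, it follows that
\[
\epsilon\int\phi_i\,dt=\int_{\zeta_Q}^\gamma\frac{\phi_i}c\,d\zeta+\E,\qquad \epsilon(\eta_Q-\eta_{\rm out})=\int_{\zeta_Q}^\gamma\frac{b-m_0\phi_0}c\,d\zeta+\E .
\]
The integrands and their $u$-derivatives are bounded. By \eqref{steps} and dominated convergence, the integrals converge in $C^1$ to $T_i-A$ and $-d_0(T_0-A)$, respectively.
\end{proof}

\subsection{The saddle}
\begin{lemma}\label{lem:saddle}
The orbit then stays in $Q$ until $x=\frac18$, where $S=P_\epsilon\to s_*$. This piece contributes $0$.
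\end{lemma}
\begin{proof}
In $Q$ we have $\dot\eta=b+\mathcal O(\epsilon)>0$. The slope $\Phi=dS/d\eta$ satisfies
\[
\Phi=\frac{S(1-S)-x}b+\mathcal O(\epsilon),\qquad \partial_S\Phi\le-\frac1{4b},\qquad \partial_u\Phi=\E .
\]
Also $\Phi>0$ on $S=\frac34$ and $\Phi<0$ on $S=1$, so the orbit stays in $Q$ until $x=\frac18$.

Let $S_*(\eta)$ be the unstable manifold of Lemma \ref{lem:X}. The bound on $\partial_S\Phi$, together with $\partial_p\eta_Q=\mathcal O(1/\epsilon)$, gives
\[
|S-S_*|\le\e^{-(\eta-\eta_Q)/(4b)}+\mathcal O(\epsilon),\qquad |\partial_pS|\le \frac C\epsilon\,\e^{-(\eta-\eta_Q)/(4b)}+\mathcal O(\e^{-\kappa/\epsilon}).
\]
Since $\epsilon\eta_Q$ has a negative limit, $P_\epsilon\to s_*$ in $C^1$. Finally,
\[
\int\phi_i\,dt=\int_{\eta_Q}^{-\log 8}\frac{\phi_i(S)}{b-m_0\phi_0(S)}\,d\eta .
\]
The integrand and its $S$-derivative are $\mathcal O(\epsilon)$ in $Q$. The quantities $\eta_Q$, $\partial_p\eta_Q$ and $\int|\partial_pS|\,d\eta$ are $\mathcal O(1/\epsilon)$. So the integral is bounded in $C^1$.
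\end{proof}

Adding the four contributions proves Proposition \ref{prop}.

\section{Proof of Theorem \ref{thmA}}\label{sec:A}

\subsection{Averaging}
The following lemma is a standard form of averaging over an attracting cycle (compare \cite{PR}). A matrix is \emph{Hurwitz} if its eigenvalues have negative real parts.

\begin{lemma}\label{lem:avg}
Consider a smooth family of maps
\[
(v,y)\mapsto\big(P(v,y,\mu),\,y+\mu G(v,y,\mu)\big),\qquad v\in\R,\quad y\in\R^n .
\]
Suppose that, for $y$ near $y_*$, the map $P(\cdot,y,0)$ has a fixed point $v(y)$, smooth in $y$, at which $|P_v|<1$. Suppose that $g(y)=G(v(y),y,0)$ vanishes at $y_*$ and that $Dg(y_*)$ is Hurwitz. Then for small $\mu>0$ there is a fixed point whose multipliers have modulus less than one. It tends to $(v(y_*),y_*)$ as $\mu\to0$.
\end{lemma}
\begin{proof}
We have $Dg=G_y+G_v(1-P_v)^{-1}P_y$, so the implicit function theorem solves $P=v$, $G=0$. One multiplier of this fixed point is close to $P_v$. For bounded $\omega$, the number $1+\mu\omega$ is a multiplier exactly when
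\[
\det\big(G_y+G_v(1+\mu\omega-P_v)^{-1}P_y-\omega\,\mathrm{Id}\big)=0 .
\]
By Rouch\'e's theorem, this equation has $n$ roots close to the eigenvalues of $Dg(y_*)$. For these roots $|1+\mu\omega|<1$.
\end{proof}

\subsection{The limiting growth rates}
Write $T_i(u)=T_i(s_*,u)$, so that $\ell_n=L-\alpha_n$, and define
\[
F_i(u)=\frac{\theta_i}{\theta_0}T_0(u)-T_i(u),\qquad i=1,\dots,n.
\]

\begin{lemma}\label{lem:M}
Assume \eqref{concave}. Then the point $u^*$ of \eqref{ustar} satisfies $u_i^*>0$, $\sum u_i^*<1$ and $F(u^*)=0$. Moreover $\Lambda\,DF(u^*)$ is Hurwitz for every positive diagonal matrix $\Lambda$.
\end{lemma}
\begin{proof}
Put $F_0=F_{n+1}=0$. For $k=0,\dots,n$,
\begin{equation}\label{diff}
F_k-F_{k+1}=\frac{\sigma_k\ell_k}{\theta_0}T_0-\frac{\ell_k}{c_k}.
\end{equation}
At $u^*$ we have $c_k=\sigma_0/\sigma_k>0$ and $T_0=\sum_k\sigma_k\ell_k/\sigma_0=\theta_0/\sigma_0$. So all the differences \eqref{diff} vanish, and the first assertion follows.

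Let $v\in\R^n$ and $f=-DF(u^*)v$. Put
\[
f_0=f_{n+1}=0,\qquad \bar v_k=v_1+\dots+v_k,\qquad \bar v_0=0,\qquad \beta_k=c_k^2/\ell_k .
\]
Differentiation of \eqref{diff} gives
\[
f_k-f_{k+1}=\frac{\bar v_k}{\beta_k}-\frac{\sigma_k\ell_k}{\theta_0}\,DT_0(u^*)v .
\]
The case $k=0$ shows that $DT_0(u^*)v=\theta_0f_1/(\sigma_0\ell_0)$. Since $\sigma_kc_k=\sigma_0$, we get
\begin{equation}\label{vbar}
\bar v_k=\beta_k(f_k-f_{k+1})+\frac{c_k}{\ell_0}f_1,\qquad k=0,\dots,n .
\end{equation}
Taking differences,
\[
v_k=\beta_k(f_k-f_{k+1})+\beta_{k-1}(f_k-f_{k-1})-\frac{u_k^*}{\ell_0}f_1,\qquad k=1,\dots,n .
\]
Thus $DF(u^*)$ is invertible, and $M=-DF(u^*)^{-1}$ has nonpositive off-diagonal entries. By \eqref{vbar} with $k=n$,
\[
\sum_k(Mf)_k=\beta_nf_n+\frac{c_n}{\ell_0}f_1,
\]
so the column sums of $M$ are nonnegative.

The matrix $M\Lambda^{-1}$ has the same two properties. Its Gershgorin discs, formed by columns, therefore lie in $\{\operatorname{Re}z>0\}\cup\{0\}$. It is invertible, so its eigenvalues have positive real parts. Hence $\Lambda\,DF(u^*)=-(M\Lambda^{-1})^{-1}$ is Hurwitz.
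\end{proof}

\begin{remark}
Conversely, suppose that $F(u)=0$ with $u_i>0$ and $\sum u_i<1$. Then \eqref{diff} gives $\sigma_k=\theta_0/(T_0c_k)$, which implies \eqref{concave}. So concavity is exactly the condition for the limiting problem to have such a solution.
\end{remark}

\subsection{Completion of the proof}
Let $\U$ be a small ball around $u^*$, and first take $\mu=0$. By Proposition \ref{prop}, $P_\epsilon(\cdot,u)$ is a contraction of $I$, and its fixed point $s_\epsilon(u)$ tends to $s_*$ in $C^1(\U)$. Since $x$ has the same value at both ends of the orbit, \eqref{main} gives
\begin{equation}\label{period}
\theta_0t_\epsilon=\int_0^{t_\epsilon}\phi_0\,dt .
\end{equation}
Along the cycle through $s_\epsilon(u)$ we therefore have
\[
F_i^\epsilon(u):=\epsilon\int_0^{t_\epsilon}(\theta_i-\phi_i)\,dt\to F_i(u)\quad\text{in }C^1(\U).
\]
By Lemma \ref{lem:M}, for small $\epsilon$ the map $F^\epsilon$ has a zero $u^\epsilon$ such that $\diag(\nu_iu_i^\epsilon)\,DF^\epsilon(u^\epsilon)$ is Hurwitz, and $u^\epsilon\to u^*$.

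Fix such an $\epsilon$ and put $y_i=\log u_i$. The return map of \eqref{main} to $x=\frac18$ is smooth in $(s,y,\mu)$ near $(s_\epsilon(u^\epsilon),\log u^\epsilon,0)$. It has the form in Lemma \ref{lem:avg}, with $v=s$ and $g_i=\epsilon^{-1}\nu_iF_i^\epsilon$. The matrix
\[
Dg=\epsilon^{-1}\diag(\nu_i)\,DF^\epsilon(u^\epsilon)\diag(u_i^\epsilon)
\]
is similar to $\epsilon^{-1}\diag(\nu_iu_i^\epsilon)\,DF^\epsilon(u^\epsilon)$, so it is Hurwitz. Lemma \ref{lem:avg} yields a coexistence cycle for all small $\mu>0$. On it, $u\to u^\epsilon$ uniformly as $\mu\to0$. Theorem \ref{thmA} follows. \qed

\section{Proof of Theorem \ref{thmB}}\label{sec:B}

We let $n$ rare predators bifurcate from $\Gamma$ simultaneously. For one added predator this is the bifurcation studied in \cite{BW}. The difficulty for large $n$ is to make the bifurcating cycle stable.

\subsection{The response of the limit cycle}
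Let $V=(V^1,V^2)$ be the planar vector field \eqref{NF} with $n=0$. Let $\Gamma(t)=(S(t),x(t))$ have period $T$, and let $\langle\cdot\rangle$ denote the mean over one period. The ranges of $S$ and $x$ on $\Gamma$ are compact intervals $I_S,I_x\subset(0,\infty)$. Note that $\langle\phi_0\rangle=\theta_0=\phi_0(\lambda_0)$.

For $f\in C^1(I_S)$ there is a unique $T$-periodic solution $Z_f=(Z_f^1,Z_f^2)$ of the adjoint problem
\begin{equation}\label{adj}
\dot Z=-DV(\Gamma)^{\top}Z+(f'(S),0),\qquad Z\cdot V(\Gamma)=f(S)-\langle f(S)\rangle .
\end{equation}
Indeed, since $\Gamma$ is hyperbolic, the only Fredholm condition for the differential equation is $\langle f'(S)\dot S\rangle=0$, which holds. For each solution, $Z\cdot V-f(S)$ is constant. The periodic solutions of the homogeneous equation form a line on which $Z\cdot V$ takes every constant value once, so the second condition selects one solution. The map $f\mapsto Z_f$ is linear and bounded, and it annihilates constants.

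For a pair $\tau=(a',m)\in(0,\infty)^2$, define the periodic function
\[
h_\tau(t)=\frac{S(t)}{a'+S(t)}\exp\Big(m\int_0^t\big(\langle\phi^{a'}\rangle-\phi^{a'}(S(t'))\big)\,dt'\Big).
\]
It is the consumption by a rare predator with half-saturation constant $a'$ and rate $m$ that neither grows nor declines over one period. We put
\[
\B(a;\tau)=\B(a;a',m)=\big\langle Z^1_{\phi^a}\,h_\tau\big\rangle .
\]
This is a smooth function of $(a,a',m)$.

\begin{lemma}\label{lem:B}
The function $\B$ has the following properties.
\begin{enumerate}
\item $\B(a_0;\tau)=0$ for all $\tau$.
\item $\partial_a\B(a_0;a_0,m)\ne0$ for all large $m$, where $\partial_a$ acts on the first argument.
\item For every open interval $J\subset(0,\infty)$, the functions $m\mapsto\B(a;a_0,m)$, $a\in J$, span an infinite-dimensional space.
\end{enumerate}
\end{lemma}
\begin{proof}
Substitution in \eqref{adj} shows that $Z_{\phi_0}=(0,-1/(m_0x))$. This proves (1). For the other two parts, note that
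\begin{equation}\label{h0}
h_{(a_0,m)}=(1-\phi_0(S))\big(x/x(0)\big)^{m/m_0}.
\end{equation}

(2) Let $f=\partial_a\phi^a|_{a=a_0}=\phi_0(1-\phi_0)/a_0$. At a maximum of $x$ on $\Gamma$ we have $S=\lambda_0$. So the maximum is attained at a single time $t_*$ modulo $T$, and there $V=(\dot S(t_*),0)$. By \eqref{adj},
\[
Z_f^1(t_*)\,\dot S(t_*)=f(\lambda_0)-\langle f\rangle=\frac{\langle\phi_0^2\rangle-\langle\phi_0\rangle^2}{a_0}>0 .
\]
As $m\to\infty$, the weight \eqref{h0} concentrates at $t_*$. Hence
\[
\frac{\partial_a\B(a_0;a_0,m)}{\langle h_{(a_0,m)}\rangle}\to Z_f^1(t_*)\ne0 .
\]

(3) Let $\Pi f$ be the signed measure on $I_x$ obtained by pushing $Z_f^1(1-\phi_0)\,dt$ forward under $t\mapsto x(t)$. The map $\Pi$ is linear and bounded on $C^1(I_S)$. By \eqref{h0}, the function $\B(a;a_0,\cdot)$ gives the moments of positive order of $\Pi\phi^a$, up to fixed nonzero factors. These moments determine the measure.

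Suppose that (3) fails. Then the measures $\Pi\phi^a$, $a\in J$, span a finite-dimensional space. The functions $\phi^a$, $a\in J$, together with the constants, span a dense subspace of $C^1(I_S)$. To see this, let a measure on $I_S$ annihilate $(a+S)^{-2}$ for $a\in J$. By analyticity it does so for all $a>0$, and expansion at $a=\infty$ shows that all its moments vanish. It follows that $\Pi$ has finite rank.

Choose a regular value $S_1\ne\lambda_0$ of $S(t)$ in the interior of $I_S$. It is attained at finitely many points of $\Gamma$. These points have distinct $x$-coordinates, and $\dot x\ne0$ at each of them. So for a small interval $J_1$ around $S_1$, the set $\{t:S(t)\in J_1\}$ is, modulo $T$, a finite union of intervals on which $x$ is strictly monotone and which have disjoint images under $x$.

On $f\in C_c^\infty(J_1)$ we impose the following linear conditions:
\begin{itemize}
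\item $\Pi f=0$ and $\langle f\rangle=0$;
\item on each of these time intervals, the solution of the differential equation in \eqref{adj} that vanishes at the left end also vanishes at the right end.
\end{itemize}
They define a subspace of finite codimension, so some $f\ne0$ satisfies them. The solutions on the intervals, extended by zero, form a periodic solution with $Z\cdot V=f(S)$. This solution is therefore $Z_f$.

Since $x$ is injective on the union of the intervals, $\Pi f=0$ implies $Z_f^1=0$. Then $Z_f^2$ solves a homogeneous scalar linear equation and vanishes somewhere, so $Z_f^2=0$. Now \eqref{adj} gives $f=0$, a contradiction.
\end{proof}

\subsection{Choice of the predators}
\begin{lemma}\label{lem:minors}
For every $n$ there are pairs $\tau_j=(a_j,m_j)$, $j=1,\dots,n$, with the $a_j$ in any prescribed neighborhood of $a_0$, such that all leading principal minors of $[\B(a_i;\tau_j)]_{i,j=1}^n$ are positive.
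\end{lemma}
\begin{proof}
We choose the pairs one at a time, while performing Gaussian elimination. Put $\B_0=\B$ and
\begin{equation}\label{schur}
\B_k(a;\tau)=\B_{k-1}(a;\tau)-\frac{\B_{k-1}(a;\tau_k)\,\B_{k-1}(a_k;\tau)}{\B_{k-1}(a_k;\tau_k)} .
\end{equation}
The leading principal minor of order $k$ is the product of the pivots $\B_{j-1}(a_j;\tau_j)$, $j\le k$. By Lemma \ref{lem:B}(1) and \eqref{schur}, $\B_k(a_0;\cdot)=0$. So $\B_k=(a-a_0)\mathcal C_k$ with $\mathcal C_k$ smooth.

We show by induction that the first $k$ pivots can be made positive while keeping
\begin{equation}\label{ind}
\mathcal C_k(a_0;a_0,\cdot)\not\equiv0 .
\end{equation}
For $k=0$ this is Lemma \ref{lem:B}(2). Given \eqref{ind}, fix $m$ with $\mathcal C_k(a_0;a_0,m)\ne0$. The function $a\mapsto\B_k(a;a,m)$ changes sign at $a_0$. Hence there is an arbitrarily short open interval $J$, with end point $a_0$, on which
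\[
\B_k(a;a,m)>0\qquad\text{and}\qquad \mathcal C_k(a_0;a,m)\ne0 .
\]
Each choice $\tau_{k+1}=(a,m)$ with $a\in J$ gives a positive pivot. For this choice,
\[
\mathcal C_{k+1}(a_0;a_0,\cdot)=\mathcal C_k(a_0;a_0,\cdot)-\frac{\mathcal C_k(a_0;a,m)}{\B_k(a;a,m)}\,\B_k(a;a_0,\cdot).
\]
Suppose that this vanishes identically for every $a\in J$. Then all the functions $\B_k(a;a_0,\cdot)$, $a\in J$, are multiples of $\mathcal C_k(a_0;a_0,\cdot)$. By \eqref{schur}, the functions $\B(a;a_0,\cdot)$, $a\in J$, then span a space of dimension at most $k+1$. This contradicts Lemma \ref{lem:B}(3). So some $a\in J$ completes the induction step.
\end{proof}

\subsection{Completion of the proof}
We use the theorem of Fisher and Fuller \cite{FF}: if all leading principal minors of a real matrix $B$ are positive, then there is a positive diagonal matrix $\Lambda$ such that all eigenvalues of $\Lambda B$ are real and positive.

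Apply it to the matrix $B=[\B(a_i;\tau_j)]$ of Lemma \ref{lem:minors}. Put $z_j^*=\Lambda_{jj}/m_j$ and $\varrho=Bz^*$, and set
\[
x_j=\mu z_j,\qquad y_j=\log z_j,\qquad \theta_j=\langle\phi_j\rangle+\mu\varrho_j,\qquad j=1,\dots,n .
\]
For small $\mu$ we have $\theta_j\in(0,1)$.

Take a segment transverse to $\Gamma$ at $\Gamma(0)$, and write the coordinate along it as $\mu v$. When $\mu=0$, the orbit follows $\Gamma$ and $y$ returns to its initial value. So in the coordinates $(v,y)$ the return map extends smoothly to $\mu=0$ and has the form in Lemma \ref{lem:avg}. The map $P(\cdot,y,0)$ is affine, and its slope is the nontrivial multiplier of $\Gamma$. Let $v(y)$ be its fixed point.

The orbit starting at $(v(y),y)$ has $(S,x)$-component $\Gamma+\mu\Xi+\mathcal O(\mu^2)$ and return time $T+\mu t_1+\mathcal O(\mu^2)$. Here $\Xi=(\Xi^1,\Xi^2)$ satisfies
\[
\dot\Xi=DV(\Gamma)\,\Xi-(h,0),\qquad h=\sum_kz_kh_{\tau_k},\qquad \Xi(T)+t_1V(\Gamma(0))=\Xi(0),
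\]
where $z_k=\e^{y_k}$ is the initial value. By \eqref{adj},
\[
\frac d{dt}(Z_f\cdot\Xi)=f'(S)\,\Xi^1-Z_f^1h .
\]
Integration over $[0,T]$ gives
\[
\int_0^Tf'(S)\,\Xi^1\,dt+t_1\big(f(S(0))-\langle f\rangle\big)=T\langle Z_f^1h\rangle .
\]
For $f=\phi_j$, the left-hand side is the coefficient of $\mu$ in $\int(\phi_j-\langle\phi_j\rangle)\,dt$, taken along the orbit up to the return time. Since $\dot y_j=m_j(\theta_j-\phi_j)$, we find
\[
g_j(y)=Tm_j\Big(\varrho_j-\sum_kB_{jk}\e^{y_k}\Big).
\]
This vanishes at $y=\log z^*$. There $Dg=-T\diag(m_j)\,B\diag(z_j^*)$ is similar to $-T\Lambda B$, so it is Hurwitz.

Lemma \ref{lem:avg} gives a coexistence cycle for all small $\mu>0$, and it tends to $\Gamma\times\{0\}$ as $\mu\to0$. Coexistence cycles persist under small changes of the parameters, so Theorem \ref{thmB} follows. \qed

\section{Explicit parameters for any number of predators}\label{sec:ex}

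The orbits of \eqref{red} solve the Riccati equation $bx\,dS/dx=S(1-S)-x$. The substitution $S=bx\psi'/\psi$ turns it into
\[
x^2\psi''+\Big(1-\frac1b\Big)x\psi'+\frac x{b^2}\psi=0 .
\]
The solution $\psi=x^{1/(2b)}J_{1/b}(2\sqrt x/b)$, where $J_\nu$ is the Bessel function, gives $S\to1$ as $x\to0$. It therefore describes the unstable manifold. Since $(t^\nu J_\nu(t))'=t^\nu J_{\nu-1}(t)$, we obtain
\[
L=\frac{b^2j^2}{4d_0},
\]
where $j$ is the first positive zero of $J_{1/b-1}$.

Take for instance $m_0=3$ and $d_0=1$, so that $b=2$ and $\theta_0=\frac23$. The unstable manifold is $S=\sqrt x\cot\sqrt x$, and $L=\pi^2/4$. For any $n$, put
\[
\alpha_i=\frac{\pi^2}4\,\frac i{n+1},\qquad \theta_i=\frac23\Big(1-\frac{i^2}{(n+1)^2}\Big),\qquad i=1,\dots,n .
\]
Then $\sigma_k=(2k+1)\sigma_0$ with $\sigma_0=8/(3\pi^2(n+1))$, so \eqref{concave} holds. By Theorem \ref{thmA}, the $n+1$ predators coexist on an attracting cycle for small $\epsilon$ and $0<\mu<\mu_0(\epsilon)$. In the limit of that theorem, \eqref{ustar} and \eqref{period} give
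\[
\frac{x_i}{a_i}\to\frac2{4i^2-1},\qquad \epsilon\cdot(\text{period})\to\frac1{\sigma_0}=\frac{3\pi^2(n+1)}8 .
\]

\begin{thebibliography}{99}
\bibitem{AM} R. A. Armstrong and R. McGehee, Competitive exclusion, \emph{Amer. Natur.} 115 (1980), 151--170.
\bibitem{BW} G. J. Butler and P. Waltman, Bifurcation from a limit cycle in a two predator-one prey ecosystem modeled on a chemostat, \emph{J. Math. Biol.} 12 (1981), 295--310.
\bibitem{Cheng} K.-S. Cheng, Uniqueness of a limit cycle for a predator-prey system, \emph{SIAM J. Math. Anal.} 12 (1981), 541--548.
\bibitem{DMS} P. De Maesschalck and S. Schecter, The entry-exit function and geometric singular perturbation theory, \emph{J. Differential Equations} 260 (2016), 6697--6715.
\bibitem{FF} M. E. Fisher and A. T. Fuller, On the stabilization of matrices and the convergence of linear iterative processes, \emph{Proc. Cambridge Philos. Soc.} 54 (1958), 417--425.
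\bibitem{GR} S. Girel and Q. Richard, Competitive exclusion and coexistence in a model with age-structured resource, arXiv:2607.11247 (2026).
\bibitem{HHW} S.-B. Hsu, S. P. Hubbell and P. Waltman, Competing predators, \emph{SIAM J. Appl. Math.} 35 (1978), 617--625.
\bibitem{HS} S.-B. Hsu and J. Shi, Relaxation oscillation profile of limit cycle in predator-prey system, \emph{Discrete Contin. Dyn. Syst. Ser. B} 11 (2009), 893--911.
\bibitem{Hsu} T.-H. Hsu, On bifurcation delay: an alternative approach using geometric singular perturbation theory, \emph{J. Differential Equations} 262 (2017), 1617--1630.
\bibitem{HR} T.-H. Hsu and S. Ruan, Relaxation oscillations and the entry-exit function in multi-dimensional slow-fast systems, arXiv:1910.06318 (2019).
\bibitem{HK} R. Huzak and K. Uldall Kristiansen, On entry-exit formulas for degenerate turning point problems in planar slow-fast systems, arXiv:2510.02770 (2025).
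\bibitem{Keener} J. P. Keener, Oscillatory coexistence in the chemostat: a codimension two unfolding, \emph{SIAM J. Appl. Math.} 43 (1983), 1005--1018.
\bibitem{Koch} A. L. Koch, Competitive coexistence of two predators utilizing the same prey under constant environmental conditions, \emph{J. Theoret. Biol.} 44 (1974), 387--395.
\bibitem{LC} L.-P. Liou and K.-S. Cheng, On the uniqueness of a limit cycle for a predator-prey system, \emph{SIAM J. Math. Anal.} 19 (1988), 867--878.
\bibitem{LXY} W. Liu, D. Xiao and Y. Yi, Relaxation oscillations in a class of predator-prey systems, \emph{J. Differential Equations} 188 (2003), 306--331.
\bibitem{MA} R. McGehee and R. A. Armstrong, Some mathematical problems concerning the ecological principle of competitive exclusion, \emph{J. Differential Equations} 23 (1977), 30--52.
\bibitem{MR} S. Muratori and S. Rinaldi, Remarks on competitive coexistence, \emph{SIAM J. Appl. Math.} 49 (1989), 1462--1472.
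\bibitem{PR} L. S. Pontryagin and L. V. Rodygin, Approximate solution of a system of ordinary differential equations involving a small parameter in the derivatives, \emph{Soviet Math. Dokl.} 1 (1960), 237--240.
\bibitem{SK} T. Shimada and K. Kaneko, Cross-feeding yields high-dimensional chaos and coexistence of species beyond exclusion principle, arXiv:2601.22564 (2026).
\bibitem{Smith} H. L. Smith, The interaction of steady state and Hopf bifurcations in a two-predator-one-prey competition model, \emph{SIAM J. Appl. Math.} 42 (1982), 27--43.
\bibitem{Zic} J. Zicarelli, \emph{Mathematical analysis of a population model with several predators on a single prey}, Ph.D. thesis, University of Minnesota, 1975.
\end{thebibliography}
\end{document}
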